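# Representations of symmetric and alternating groups and their double covers that remain irreducible outside a finite set of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers and Morotti determined the irreducible representations of alternating groups, and of the double covers of symmetric and alternating groups, whose reduction modulo every prime is almost homogeneous. We allow an arbitrary finite set of exceptional primes. Apart from finitely many modules, only basic spin modules, hook modules and one further family for alternating groups then occur. The same holds for constituents of representations that are globally irreducible away from these primes. We also determine, up to absolute constant factors, the number of primes modulo which a non-basic spin module or a non-hook module is reducible.

## 1. Introduction

Gross [Gr] calls a rational representation of a finite group *globally irreducible* if it satisfies an irreducibility condition over $\mathbb R$ and at every prime. Kleshchev and Premet [KP] showed that for the symmetric group $\mathfrak S_n$ only the $1$-dimensional representations qualify. Fayers and Morotti [FM2] treated the alternating group $\mathfrak A_n$ and the double covers $\hat{\mathfrak S}_n$ and $\hat{\mathfrak A}_n$.

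Following them, we say that a reduction modulo $p$ is *almost homogeneous* if all its composition factors are labelled by the same partition. For an irreducible complex module $M$ of one of these groups, write
$$\mathcal R(M)=\{p : M\text{ is reducible modulo }p\},\qquad \mathcal I(M)=\{p : M\text{ is not almost homogeneous modulo }p\}.$$
Then $\mathcal I(M)\subseteq\mathcal R(M)$. The classification in [FM2] rests on the following result.

**Theorem 1.1** [FM2, Theorems 1.2 and 1.3]. *An irreducible $\mathbb C\mathfrak A_n$-module $M$ has $\mathcal I(M)=\varnothing$ if and only if it is $1$-dimensional. An irreducible spin module has $\mathcal I(M)=\varnothing$ if and only if its label is $(n)$, $(2,1)$, $(3,2)$, $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$, $(5,4,3,2)$ or $(5,4,3,2,1)$.*

The proof for spin modules starts from classification results in characteristics $2$ and $3$ [F2, FM1]. We show that no particular prime is needed for finiteness.

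**Theorem 1.2.** *Let $S$ be any finite set of primes. As $n$ varies, only finitely many irreducible spin modules $M$ of $\hat{\mathfrak S}_n$ or $\hat{\mathfrak A}_n$ with label different from $(n)$ satisfy $\mathcal I(M)\subseteq S$.*

For $\mathfrak S_n$ and $\mathfrak A_n$ new infinite families appear. An *$S$-number* is a positive integer with all its prime factors in $S$.

**Theorem 1.3.** *Let $S$ be a finite set of primes containing $2$ and $3$. With finitely many exceptions, an irreducible $\mathbb C\mathfrak S_n$- or $\mathbb C\mathfrak A_n$-module $M$ labelled by $\lambda$ satisfies $\mathcal I(M)\subseteq S$ if and only if one of the following occurs:*

1. *$\lambda=(n)$ or $(1^n)$;*
2. *$\lambda$ is a hook and $n$ is an $S$-number;*
3. *$M$ is an $\mathfrak A_n$-module, and either $\lambda=(a,1^{a-1})$, or $\lambda=(a,2,1^{a-2})$ with $a$ an $S$-number.*

Imposing Gross's conditions only at the primes outside $S$ (see Section 7), we obtain the following extension of the main conclusion of [FM2].

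**Corollary 1.4.** *Let $S$ be as in Theorem 1.3. Suppose $A=\mathfrak A_n$ or $\hat{\mathfrak A}_n$ is normal in a finite group $G$, and $V$ is a $\mathbb QG$-module which is globally irreducible outside $S$. Then every irreducible $\mathbb CA$-constituent of $V\otimes\mathbb C$ is a basic spin module, or is listed in Theorem 1.3, or belongs to a finite set depending only on $S$.*

These results follow from quantitative ones. We define the *depth* $d(M)$ and an integer $N(M)$ as follows.

- If $M$ is a spin module labelled by $\lambda\ne(n)$, put
$$d(M)=\lambda_2,\qquad N(M)=\lambda_2!\cdot\lambda_1\prod_{y=1}^{\lambda_2}(\lambda_1\pm y),$$
where the sign is $+$ if $y$ is a part of $\lambda$, and $-$ otherwise.
- If $M$ is an $\mathfrak S_n$- or $\mathfrak A_n$-module labelled by a non-hook partition $\lambda$ with hook lengths $h_{rc}$, put
$$d(M)=h_{22},\qquad N(M)=h_{22}!\cdot h_{11}\prod_{c=2}^{\lambda_2}h_{1c}\prod_{r=2}^{\lambda'_2}h_{r1}.$$
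The factor $h_{11}$ is omitted when $M$ is an $\mathfrak A_n$-module and $\lambda=\lambda'$.

Let $\omega(N)$ be the number of distinct prime factors of $N$.

**Theorem 1.5.** *There are absolute constants $c,C>0$ such that every such module $M$ satisfies*
$$c\,\omega(N(M))\le 1+|\mathcal R(M)|\le C\,\omega(N(M)).$$
*In particular, the minimum of $|\mathcal R(M)|$ over modules of depth $d$ has exact order $d/\log d$ as $d\to\infty$, for each of the families of groups.*

For $\mathfrak S_n$ and $\mathfrak A_n$ we have $\mathcal I(M)=\mathcal R(M)$. For the double covers the two sets can differ, and we prove the following bound.

**Theorem 1.6.** *There is an absolute constant $c>0$ such that every irreducible spin module $M$ of sufficiently large depth $d$ satisfies $|\mathcal I(M)|\ge c\sqrt d/\log d$.*

We do not know whether this order is sharp. Theorem 5.12 shows that the modules labelled by $(k,k-1,\dots,1)$ are not almost homogeneous modulo $p\ge5$ when $k\ge p(p+1)/2$. The converse, which we have not proved, would give sharpness.

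For $S=\{2\}$ we find the exceptions in Theorem 1.2 explicitly.

**Theorem 1.7.** *An irreducible spin module is almost homogeneous modulo every odd prime if and only if its label is listed in Theorem 1.1 or is $(3,1)$, $(4,3,1)$, $(5,3,2,1)$ or $(5,4,3,1)$.*

The main new ingredient is Theorem 5.7. It says that, with controlled exceptions, the parts of a partition labelling a homogeneous reduction are closed under subtraction of $p$. We derive it from a criterion in [FM1] and then apply it for many primes at once. Theorems 1.2 and 1.6 and Corollary 1.4 also use the work of Kleshchev and Livesey on RoCK blocks [KL, K1, K2]. The other results above do not.

## 2. Background

### 2.1. Notation

We label modules as in [FM2]. The group $\hat{\mathfrak S}_n$ is either of the two double covers. We write $\pi(x)$ for the number of primes up to $x$. Constants implied by $\ll$, $\gg$ and $O$ are absolute.

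### 2.2. Results from number theory

The first lemma is a form of Schnirelmann's argument. Sums of elements of a set may have repeated terms.

**Lemma 2.1.** *For each $\eta>0$ there is $K=K(\eta)\ge3$ with the following property. If $P\ge K$ and $\Gamma$ is a set of at least $\eta P/\log P$ primes in $(P,2P]$, then every integer $\ge KP$ is a sum of elements of $\Gamma$.*

**Proof.** Let $r(N)$ count the ordered pairs of primes with sum $N$. By [Na, Lemma 7.7], $\sum_{N\le x}r(N)^2\ll x^3/(\log x)^4$. The Cauchy–Schwarz inequality gives
$$|\Gamma|^4\le|\Gamma+\Gamma|\sum_{N\le4P}r(N)^2,$$
so $|\Gamma+\Gamma|\gg\eta^4P$.

Fix $q\in\Gamma$. Since $\Gamma+\Gamma\subseteq(2P,4P]$, its image in $\mathbb Z/q\mathbb Z$ has size $\gg\eta^4q$. By the Cauchy–Davenport theorem there is $s=s(\eta)$ such that, for large $P$, the $s$-fold sum of this image is all of $\mathbb Z/q\mathbb Z$. So every class modulo $q$ contains a sum of elements of $\Gamma$ which is at most $4sP$. Adding multiples of $q$ gives the result. ∎

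The next lemma uses a device of Erdős.

**Lemma 2.2.** *Suppose $a_1,\dots,a_s$ are distinct integers, all at least $X>1$, whose differences are at most $H\in\mathbb N$. Then $\omega(a_1\cdots a_s)\ge s-H\log H/\log X$.*

**Proof.** For each prime $q$ dividing the product, discard one $a_i$ of maximal $q$-adic valuation. At most $\lfloor H/q^e\rfloor$ of the remaining numbers are divisible by $q^e$. Their product therefore divides $H!$, so $X^{s-\omega(a_1\cdots a_s)}\le H^H$. ∎

**Theorem 2.3** (the $S$-unit theorem, [Ev]). *Fix $k$ and a finite set $S$ of primes. The equation $\pm a_1\pm\dots\pm a_k=0$ has only finitely many solutions in $S$-numbers with greatest common divisor $1$ and no vanishing non-empty proper subsum.*

## 3. The symmetric and alternating groups

### 3.1. Irreducible reductions

Let $M$ be an irreducible $\mathbb C\mathfrak S_n$- or $\mathbb C\mathfrak A_n$-module labelled by $\lambda$. By [FM2, Theorems 3.4 and 3.5], $\mathcal I(M)=\mathcal R(M)$.

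Call a node *$p$-bad* if its hook length is divisible by $p$, and the $p$-adic valuation of the hook lengths is constant neither along its row nor along its column. The next result is due to James–Mathas, Lyle and Fayers for $\mathfrak S_n$, and to Fayers for $\mathfrak A_n$.

**Theorem 3.1** [F1, Sections 2 and 3]. *For $p\ge5$, the module $M$ is irreducible modulo $p$ if and only if either $\lambda$ has no $p$-bad node, or $M$ is an $\mathfrak A_n$-module, $\lambda=\lambda'$ and $\lambda$ has exactly one $p$-bad node (necessarily on the diagonal).*

**Corollary 3.2.** *Suppose $\lambda$ is not a hook and $p>2d(M)+2$. Then $p\in\mathcal R(M)$ if and only if $p\mid N(M)$.*

**Proof.** Hook lengths outside the first row and column are at most $h_{22}$. The last hook lengths in the first row and in the first column are at most $h_{22}+1$. A node $(1,c)$ with $c>\lambda_2$ is alone in its column, and a node $(r,1)$ with $r>\lambda'_2$ is alone in its row. So the $p$-bad nodes are exactly the nodes $(1,c)$ with $c\le\lambda_2$, and $(r,1)$ with $r\le\lambda_2'$, whose hook length is divisible by $p$. Now apply Theorem 3.1. ∎

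**Proposition 3.3.** *If $H=d(M)$ is large, then $|\mathcal R(M)|\gg H/\log H$.*

**Proof.** Put $K=K(1/2)$ and $P=H/K$.

Suppose first that $\lambda_2>P$ and $\lambda_1-\lambda_2+1\ge e^{\sqrt H}$. Apply Lemma 2.2 to the numbers $h_{1c}=h_{2c}+\lambda_1-\lambda_2+1$ for $2\le c\le\lambda_2$. With Corollary 3.2 this gives
$$|\mathcal R(M)|\ge P-1-\sqrt H\log H-\pi(2H+2)\gg H.$$
The same argument applies to $\lambda'$, so assume that neither case occurs.

Call a prime $p\in(P,2P]$ *special* if $p\le\lambda_2$ and $p\mid\lambda_1-\lambda_2+1$, or if the same holds for $\lambda'$. By assumption there are $O(\sqrt H)$ special primes. Let $\Gamma$ be the set of non-special primes in $(P,2P]$ outside $\mathcal R(M)$. By the prime number theorem it suffices to show that $|\Gamma|<P/(2\log P)$.

Take $p\in\Gamma$ and a node $(r,c)$ with $r,c\ge2$ and $p\mid h_{rc}$. If $p$ divided all the hook lengths in column $c$, it would divide both $h_{1c}-h_{2c}$ and the last hook length in that column, which is at most $\lambda_2$. Then $p$ would be special. The same applies to row $r$. So $(r,c)$ is $p$-bad, and Theorem 3.1 gives
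$$p\in\Gamma,\quad r,c\ge2,\quad p\mid h_{rc}\quad\Longrightarrow\quad r=c.\tag{$*$}$$

Put $b_r=\lambda_r-r$ and $a_c=c-1-\lambda'_c$. The decreasing sequence $(b_r)$ and the increasing sequence $(a_c)$ partition $\mathbb Z$. Moreover $(r,c)$ is a node exactly when $b_r>a_c$, and then $h_{rc}=b_r-a_c$.

Suppose $|\Gamma|\ge P/(2\log P)$. By Lemma 2.1, $h_{22}$ is a sum of elements of $\Gamma$. Choose the lowest node $(r,2)$ whose hook length is such a sum, and let $p$ be any summand. Then $b_r-p\ge a_2$, and by the choice of $r$ this number is not of the form $b_s$. So it equals $a_c$ for some $c\ge2$, giving $h_{rc}=p$. By $(*)$, $p=h_{rr}$.

Thus all the summands are equal, so $p\mid h_{r2}$, and $(*)$ gives $r=2$. But then $H=p\le2P<H$, a contradiction. ∎

### 3.2. Proof of the finiteness theorem

**Proof of Theorem 1.3.** For a hook other than $(n)$ and $(1^n)$, only the node $(1,1)$ can be $p$-bad, and it is so exactly when $p\mid n$. For $\lambda=(a,2,1^{a-2})$ and $p\ge5$, there is a $p$-bad node other than $(1,1)$ exactly when $p\mid a$. So Theorem 3.1 settles the case of hooks, and that of the $\mathfrak A_n$-modules labelled by $(a,2,1^{a-2})$.

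Now take any other $M$ with $\mathcal R(M)\subseteq S$. Proposition 3.3 bounds $h_{22}$, so we may fix the partition obtained by deleting the first row and column of $\lambda$. By Corollary 3.2, $N(M)$ is an $S'$-number for a fixed finite set $S'$.

If $h_{11}$ is one of the factors defining $N(M)$, we use the equation $h_{11}+h_{22}-h_{12}-h_{21}=0$. No proper subsum vanishes, since $h_{12}$ and $h_{21}$ lie strictly between $h_{22}$ and $h_{11}$. As $h_{22}$ is fixed, Theorem 2.3 leaves finitely many $\lambda$.

Otherwise $\lambda=\lambda'$ and $\lambda_2\ge3$. Then $h_{12}$ and $h_{13}$ are $S'$-numbers with the fixed non-zero difference $h_{22}-h_{23}$, and Theorem 2.3 applies again. ∎

## 4. Double covers of the symmetric and alternating groups

Throughout Sections 4 and 5, $p=2l+1\ge5$ is prime and congruences are modulo $p$.

### 4.1. Combinatorics of strict partitions

We identify a strict partition with its set of positive parts, so that $0\notin\lambda$. The *residue* $\operatorname{res}(c)$ of a node in column $c$ is the smaller of the residues of $c-1$ and $-c$. Thus $\operatorname{res}(a)=\operatorname{res}(b)$ if and only if $a\equiv b$ or $a+b\equiv1$.

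For $1\le i\le l$, an *$i$-cell* is a pair $\{c-1,c\}$ with $\operatorname{res}(c)=i$. A *$0$-cell* is a triple $\{mp-1,mp,mp+1\}$ with $m\ge1$. For fixed $i$ the $i$-cells are disjoint. We define two *moves of residue $i$*.

- To form $\lambda^{-i}$, push the parts in every $i$-cell to the lowest positions of that cell. If $i=0$, also delete the part $1$ if it is present.
- To form $\lambda^{+i}$, push them to the highest positions. If $i=0$, also insert the part $1$ if it is absent.

These moves remove or add as many nodes of residue $i$ as strictness allows. The first fixes a part $x$ unless $\operatorname{res}(x)=i$, and the second fixes it unless $\operatorname{res}(x+1)=i$. Moves of non-zero residue preserve the parts divisible by $p$, and the number of parts between any two consecutive multiples of $p$.

Write $w(\lambda)$ for the $p$-bar-weight of $\lambda$. For $1\le a\le l$, let $\nu_a$ be the number of parts $\equiv-a$ minus the number of parts $\equiv a$.

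**Lemma 4.1.** *We have $w(\lambda^{+i})=w(\lambda^{-i})\le w(\lambda)$, with equality if and only if $\lambda$ equals $\lambda^{+i}$ or $\lambda^{-i}$. If $\nu_1\ge0$, then $\lambda^{+0}\ne\lambda$.*

**Proof.** The $p$-bar core of $\lambda$ has size $\sum_a\bigl(\tfrac p2\nu_a(\nu_a+1)-a\nu_a\bigr)$. Put $\varphi=|\lambda^{+i}|-|\lambda|$ and $\varepsilon=|\lambda|-|\lambda^{-i}|$.

- If $i=0$, then $\varphi-\varepsilon=2\nu_1+1$, and each added node lowers $\nu_1$ by $1$.
- If $0<i<l$, then $\varphi-\varepsilon=\nu_{i+1}-\nu_i$, and each added node raises $\nu_i$ by $1$ and lowers $\nu_{i+1}$ by $1$.
- If $i=l$, then $\varphi-\varepsilon=-\nu_l$, and each added node raises $\nu_l$ by $2$.

Substituting, we find that $w(\lambda)-w(\lambda^{+i})$ equals $\varphi\varepsilon/2$, $\varphi\varepsilon$ or $2\varphi\varepsilon$ respectively. Applying this formula to $\lambda^{-i}$ gives $w(\lambda^{-i})=w(\lambda^{+i})$. ∎

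### 4.2. Homogeneous partitions

Let $\mathbf S(\lambda)$ be the irreducible spin supermodule labelled by $\lambda$. We call $\lambda$ *homogeneous* if all the composition factors of a $p$-modular reduction of this supermodule are isomorphic.

**Theorem 4.2.** *Let $M$ be an irreducible spin module of $\hat{\mathfrak S}_n$ or $\hat{\mathfrak A}_n$ labelled by $\lambda$.*

1. *$p\notin\mathcal I(M)$ if and only if $\lambda$ is homogeneous* [FM2, Lemma 5.1].
2. *If $p\notin\mathcal R(M)$, then at most one part of $\lambda$ is divisible by $p$. If $\lambda$ is homogeneous and no part is divisible by $p$, then $p\notin\mathcal R(M)$* [FM1, Proposition 3.2].
3. *The partition $(n)$ is homogeneous* [Wa].
4. *If $\lambda$ is homogeneous, then so are $\lambda^{+i}$ and $\lambda^{-i}$* (by [FM1, Corollary 2.2 and Lemma 2.3]).
5. *If $\lambda$ has a removable node, and an addable node of the same residue in a ladder of larger index, then $\lambda$ is inhomogeneous* ([FM1, Proposition 4.10], as stated in [FM2, Proposition 5.2]).

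In (5), a node is removable or addable if removing or adding that one node gives a strict partition. The node $(r,c)$ has ladder index $\lfloor(p-1)c/p\rfloor+(p-1)(r-1)$. We use (4) without further comment.

To restate (5), call $x\in\lambda$ *removable* if $x-1\notin\lambda$, and call $y\in\lambda\cup\{0\}$ *addable* if $y+1\notin\lambda$. Put
$$g(x)=x+p\,|\{z\in\lambda:z>x\}|.$$

**Lemma 4.3.** *Suppose $\lambda$ is homogeneous, $x$ is removable, $y$ is addable and $\operatorname{res}(y+1)=\operatorname{res}(x)$. Then $g(y)\le g(x)$. In particular, neither of the following can hold:*

- *$0<x-y<p$;*
- *$0<x-y<2p$, and some part lies strictly between $y$ and $x$.*

**Proof.** The two ladder indices are $\lfloor(p-1)g(x)/p\rfloor$ and $\lfloor(p-1)(g(y)+1)/p\rfloor$. The second is larger if $g(y)>g(x)$. For $y<x$ we have $g(y)-g(x)=p\,|\lambda\cap(y,x]|-(x-y)$. ∎

We call a pair $(y,x)$ of either of the two excluded kinds *forbidden*.

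### 4.3. RoCK blocks

Fix $d\ge1$. Let $\rho$ be a $p$-bar core with $r_a$ parts $\equiv a$ for $1\le a\le l$, where
$$r_1>d,\qquad r_{a+1}>r_a+d.\tag{R}$$
The block with core $\rho$ and weight $d$ is then a RoCK block.

For a word $\mathbf j$ of residues, write $U[\mathbf j]$ for the corresponding Jucys–Murphy weight space of a supermodule $U$, as in [FM1, Section 2]. Fix a weight $\mathbf i$ of $\mathbf S(\rho)$, and define the words
$$\mathbf g(c)=l^{\,c}\,(l-1)^{2c}\cdots1^{2c}\,0^{2c}.$$
For $U$ in our block, put
$$\gamma(U)=\sum_{c_1+\dots+c_d=d}\frac{\dim U[\mathbf i\,\mathbf g(c_1)\cdots\mathbf g(c_d)]}{\prod_s c_s!\,((2c_s)!)^l}\;x_1^{c_1}\cdots x_d^{c_d}.$$
We need Kleshchev's description of the irreducible modules in the following form.

**Theorem 4.4** [K1, K2, KL]. *If $U$ is irreducible, then $\gamma(U)$ is a scalar multiple, possibly zero, of the character of an irreducible module for the Schur algebra $S(d,d)$ in characteristic $p$.*

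We indicate how this is read off from the references. By [KKT] we may pass to the cyclotomic quiver Hecke superalgebra, which rescales all the weight multiplicities of $U$ by one constant. For a RoCK block, the truncation to words beginning with the content of $\rho$ is the tensor product of a matrix superalgebra and a quotient of the imaginary cuspidal algebra $\bar R_{d\delta}$ ([KL, §4.1], [K2, §9]). So the truncation of $U$ determines an irreducible $\bar R_{d\delta}$-module $L$, unless it is zero.

The words $\mathbf g(c)$ are the Gelfand–Graev words of colour $0$, and the factorials account for their divided power idempotents. Hence the coefficients of $\gamma(U)$ are proportional to the numbers $\dim f^{(c_1,\dots,c_d),0}L$ of [K1]. By [K1, Theorems A, F, I and J], the Gelfand–Graev truncation of $L$ is an irreducible module for $\bigoplus S(d,d_0)\otimes\dots\otimes S(d,d_{l-1})$, summed over $d_0+\dots+d_{l-1}=d$. The numbers in question are its weight multiplicities if $d_0=d$, and are zero otherwise.

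## 5. Homogeneous reductions in a fixed characteristic

### 5.1. Subtracting $p$ from a part

Call a part $x\ge p$ *exposed* if $x-p\notin\lambda$. For $x\ge p$ and $u\ge0$, put
$$D(x)=D_\lambda(x)=|\lambda\cap(x-p,x)|,\qquad W(u)=|\lambda\cap(u,u+p]|.$$

**Lemma 5.1.** *Suppose $\lambda$ is homogeneous and $v$ is a positive multiple of $p$.*

1. *If $v\notin\lambda$, there is no $s\in[1,l]$ such that $v-s$ and $v+s$ are both parts.*
2. *If $D(v)<l$, then moves of non-zero residue take $\lambda$ to a partition containing neither $v-p+1$ nor $v-1$.*

**Proof.** (1) Take a counterexample with $s$ minimal. If $s=1$, or if neither of $v\pm(s-1)$ is a part, then $(v-s,v+s)$ is forbidden. By minimality they are not both parts. If exactly one is a part, then one of $\lambda^{\pm(s-1)}$ contains both, again contradicting minimality.

(2) Since $D(v)<l$, there is $s\in[1,l]$ such that neither $v-p+s$ nor $v-s$ is a part. Suppose $s>1$, and put $y=v-p+s-1$ and $x=v-s+1$. These are not both parts, since $(y,x)$ would be forbidden. If only $y$ is a part, pass to $\lambda^{+(s-1)}$. If only $x$ is, pass to $\lambda^{-(s-1)}$. In each case we may now replace $s$ by $s-1$, and we repeat until $s=1$. ∎

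**Lemma 5.2.** *Suppose $\lambda$ is homogeneous and $x$ is exposed, with $D(x)\ge1$.*

1. *If $x\not\equiv0,1$, there is a homogeneous $\mu$ in which $x-1$ is an exposed part and $1\le D_\mu(x-1)\le D(x)$. If $D(x)\ge2$, we can choose $\mu$ to contain the same multiples of $p$ as $\lambda$.*
2. *If $x\equiv1$ and $x-1\notin\lambda$, then $x>2p$ and none of $x-2$, $x-p-1$, $x-p-2$ is a part.*

**Proof.** (1) Put $i=\operatorname{res}(x)\neq0$ and $y=x-p-1$. Then $\{x-1,x\}$ and $\{y,y+1\}$ are $i$-cells, and every other $i$-cell lies inside or outside $(y+1,x-1)$.

If neither $y$ nor $x-1$ is a part, take $\mu=\lambda^{-i}$. If both are, take $\mu=\lambda^{+i}$. In these cases $D_\mu(x-1)=D(x)$. If only $y$ is a part, then $(y,x)$ is forbidden.

If only $x-1$ is a part, then it is exposed and $D(x-1)=D(x)-1$. So we take $\mu=\lambda$, unless $D(x)=1$. In that case $x-1$ is the only part in $[y,x-1]$. Put $j=\operatorname{res}(x-1)$. In $\lambda^{-j}$ this part is replaced by $x-2$ or $x-3$, which exceeds $x-p$. Also $x$ remains a part and $y$ does not become one. So the first case applies to $\lambda^{-j}$.

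(2) Lemma 5.1(1) gives $x-2\notin\lambda$. If $x=p+1$, then $(0,x)$ is forbidden. If one of $x-p-1$ and $x-p-2$ is a part, let $y$ be the larger such part. Then $(y,x)$ is forbidden. ∎

**Proposition 5.3.** *Suppose $\lambda$ is homogeneous, and the part $x$ is exposed or divisible by $p$. Then $D(x)=0$ or $D(x)\ge l$.*

**Proof.** Take a counterexample $(\lambda,x)$ with $x$ minimal, so that $1\le D(x)<l$. By Lemma 5.2(1), $x\equiv0$ or $1$.

Suppose $x\equiv0$. By Lemma 5.1(2) we may assume $x-p+1,\,x-1\notin\lambda$. If $x=p$, then $(0,x)$ is forbidden. If one of $x-p$ and $x-p-1$ is a part, the larger such part forms a forbidden pair with $x$. Otherwise $x-1$ is exposed in $\lambda^{-0}$ with the same value of $D$, contradicting minimality.

Suppose $x\equiv1$, and put $\mu=\lambda^{-0}$. If $x-1\notin\lambda$, then Lemma 5.2(2) shows that $x-2$ is exposed in $\mu$, with $D_\mu(x-2)=D(x)$. If $x-1\in\lambda$, then $\mu$ contains $x-2$ and $x-1$ but not $x-p$. So $x-1$ is a part of $\mu$ divisible by $p$, with $1\le D_\mu(x-1)\le D(x)$. Both cases contradict minimality. ∎

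**Corollary 5.4.** *If $\lambda$ is homogeneous and $W(u)<l$, then $W(v)\le\max\{W(u),1\}$ for all $v\ge u$.*

**Proof.** Consecutive values of $W$ differ by at most $1$. If $W(v)>W(v-1)$, then $v+p$ is exposed and $D(v+p)=W(v-1)$. So $W$ never increases from a value in $[1,l-1]$. ∎

**Proposition 5.5.** *If $\lambda$ is homogeneous and $x$ is exposed with $D(x)\ge1$, then $p\lfloor x/p\rfloor\in\lambda$.*

**Proof.** Take a counterexample with $x$ minimal. Clearly $x\not\equiv0$. We have $D(x)\ge l\ge2$ by Proposition 5.3, so Lemma 5.2(1) forces $x\equiv1$. Thus $x-1\notin\lambda$.

By Lemma 5.2(2), $u=x-p-1$ is a positive multiple of $p$, and none of $u-1,u,u+1$ is a part. Lemma 5.1(1) then gives $W(u-l-1)\le l-1$. But $W(x-p)=D(x)+1>l$, contradicting Corollary 5.4. ∎

**Proposition 5.6.** *If $\lambda$ is homogeneous and $\lambda_2-\lambda_3\ge p$, then $\lambda_1\equiv\lambda_2$.*

**Proof.** We have $W(\lambda_2-p)=1$, so $\lambda_1-\lambda_2\ge p$ by Corollary 5.4. It therefore suffices to show, for $1\le e\le p-1$, that no homogeneous $\mu=(y,x,z,\dots)$ satisfies
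$$y-x>p,\qquad y-x\equiv e,\qquad x-z\ge p+1-e.$$
Here $z$ may be $0$. Take an example with $e$ maximal. Then $x$ is removable, $y$ is addable and $g(y)-g(x)=y-x-p>0$. By Lemma 4.3, $\operatorname{res}(y+1)\ne\operatorname{res}(x)$. So $e\le p-2$ and $x+y\not\equiv0$, and in particular $x-z\ge3$.

Suppose $x+y\not\equiv1$. Passing to $\mu^{-\operatorname{res}(x)}$ fixes $y$ and lowers $x$ by $t$, where $t=2$ if $x\equiv1$, and $t=1$ otherwise. If $t=2$, then $e\ne p-2$ because $x+y\not\equiv0$. So we obtain an example with $e+t\le p-1$ in place of $e$.

Suppose $x+y\equiv1$. Then $y\not\equiv0$, because $e\ne p-1$. Passing to $\mu^{+\operatorname{res}(y+1)}$ fixes $x$, raises $y$ by $t$ and raises $z$ by at most $t$. Here $t=2$ if $y\equiv-1$ (in which case $e=p-3$), and $t=1$ otherwise. Again we obtain an example with $e+t$ in place of $e$.

Both cases contradict maximality. ∎

**Theorem 5.7.** *Suppose $\lambda$ is homogeneous and $p\nmid\lambda_1-\lambda_2$. Let $x$ be a part with $p\le x\le\lambda_2$. Then $D(x)\ge1$, and at least one of $x-p$ and $p\lfloor x/p\rfloor$ is a part.*

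**Proof.** If $D(x)=0$, then $W(x-p)=1$, so $W(\lambda_2-p)=1$ by Corollary 5.4. This means that $\lambda_2-\lambda_3\ge p$, contradicting Proposition 5.6. So $D(x)\ge1$, and Proposition 5.5 gives the rest. ∎

### 5.2. Large primes

**Lemma 5.8.** *Suppose $\lambda$ has $h$ parts, with $\lambda_1=mp$ and $0<\lambda_2<p$. If $h\le l$, or if $m\ge2$ and $h<p$, then $\lambda$ is inhomogeneous.*

**Proof.** For $m=1$ use Proposition 5.3. Let $m\ge2$ and suppose $\lambda$ is homogeneous. Moves of non-zero residue can take the lower parts to $\{1,\dots,h-1\}$, and Lemma 4.3 with $x=1$, $y=mp$ then gives $m<h$. They can also take these parts to $\{p-h+1,\dots,p-1\}$, and Lemma 4.3 with $x=mp$, $y=0$ gives $h\le m$. This is a contradiction. ∎

**Theorem 5.9.** *Let $M$ be a spin module labelled by $\lambda\ne(n)$, and suppose $p>2\lambda_2+2$. Then the conditions $p\in\mathcal I(M)$, $p\in\mathcal R(M)$ and $p\mid N(M)$ are equivalent.*

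**Proof.** Write $x=\lambda_1$ and $L=\lambda_2$, so that $L<l$. Suppose first that $p\mid N(M)$. If $p\mid x$, then $\lambda$ is inhomogeneous by Lemma 5.8. Otherwise one of the following cases holds for some $y\in[1,L]$. In both, $r$ denotes the number of parts exceeding $y$, and moves of residue other than $y-1$ and $y$ fix $x$.

*Case 1: $y\in\lambda$ and $x=mp-y$.* Here $\operatorname{res}(x)=y$ and $\operatorname{res}(x+1)=y-1$.

- If $m>r$, apply the lowering moves of residues $0,1,\dots,y-2$ in turn. Now $y$ is removable, $x$ is addable, and $g(x)-g(y)=p(m-r)-2y>0$.
- If $m\le r$, apply the raising moves of residues $L,L-1,\dots,y+1$ in turn. Now $y$ is addable, $x\ge L+3$ is removable, and $g(y)-g(x)=p(r-m)+2y>0$.

*Case 2: $y\notin\lambda$ and $x=mp+y$.* Here $\operatorname{res}(x)=y-1$ and $\operatorname{res}(x+1)=y$.

- If $m\ge r$, lower the least part exceeding $y$ to $y+1$, using moves of residue greater than $y$. Now $y+1$ is removable, $x$ is addable, and $g(x)-g(y+1)=p(m-r+1)-1>0$.
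- If $m<r$, raise the largest element of $\lambda\cup\{0\}$ below $y$ to $y-1$, using moves of residue less than $y-1$. Now $y-1$ is addable, $x$ is removable, and $g(y-1)-g(x)=p(r-m)-1>0$.

In each case Lemma 4.3 shows that $\lambda$ is inhomogeneous.

Conversely, suppose $p\nmid N(M)$. This says that $x$ is not congruent to any element of
$$F(\lambda)=\{0\}\cup\{-y: y\in\lambda,\ y\le\lambda_2\}\cup\{y: y\notin\lambda,\ 0<y<\lambda_2\}.$$
No part is divisible by $p$, so by Theorem 4.2(2) it suffices to show that $\lambda$ is homogeneous. We use induction on $|\lambda|-\lambda_1$.

Let $z$ be the smallest part, and put $i=z-1$ and $\mu=\lambda^{-i}$. Since $z-1$ and $-z$ lie in $F(\lambda)$, we have $\operatorname{res}(x+1)\ne i$. No node of residue $i$ can be added in a lower row either, so $\lambda=\lambda^{+i}=\mu^{+i}$. If $\mu$ has one part, we are done by Theorem 4.2(3).

Otherwise $F(\mu)\subseteq F(\lambda)\cup\{z,1-z\}$. This set $F(\mu)$ does not contain $-z$, nor $z-1$ if $z>1$. If $x\not\equiv z,1-z$, then $\mu_1=x$. In the remaining cases $\mu_1\equiv-z$, or $z>1$ and $\mu_1\equiv z-1$. The integers in $[-L,L]$ are distinct modulo $p$, so $\mu_1$ is not congruent to any element of $F(\mu)$. By induction $\mu$ is homogeneous, and hence so is $\lambda$. ∎

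### 5.3. Parts divisible by $p$

We now bound the multiples of $p$ that can occur in Theorem 5.7, by moving into a RoCK block.

**Proposition 5.10.** *Suppose some homogeneous partition has a part $mp$ with $D(mp)\ge1$. Then there are a strict partition $\sigma$ containing $m$, and a core $\rho$ satisfying* (R) *for $d=|\sigma|$, such that $\rho\sqcup p\sigma$ is homogeneous.*

**Proof.** Call a partition *admissible* if it is homogeneous, contains $mp$ and has $D(mp)\ge1$. Then $D(mp)\ge l$ by Proposition 5.3. Let $X$ be the set of admissible partitions of least weight. For $\lambda\in X$ and $1\le a\le 2l$, put $R_a=\{j\ge0:jp+a\in\lambda\}$.

For $i\neq0$ both $\lambda^{\pm i}$ are admissible. By Lemma 4.1 they lie in $X$, and one of them equals $\lambda$. The other is then obtained by exchanging $R_i$ with $R_{i+1}$ and, if $i<l$, $R_{p-i-1}$ with $R_{p-i}$. So $X$ is closed under all permutations of the $R_a$ that commute with $a\mapsto p-a$.

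Repeated lowering moves of non-zero residue lead to $R_1\supseteq\dots\supseteq R_{2l}$. Thus, for every member of $X$, the sets $R_a$ are totally ordered by inclusion. Since $D(mp)\ge l$, the larger member of each pair $\{R_a,R_{p-a}\}$ contains $m-1$.

Take such a pair $R\supseteq R'$, and arrange that $R=R_{p-1}$ and $R'=R_1$. Then $mp-1\in\lambda$ and $D(mp)\ge2$, so $\lambda^{+0}$ is admissible. By Lemma 4.1 it differs from $\lambda$, and minimality gives $\lambda^{-0}=\lambda$ and $\lambda^{+0}\in X$. Hence $0\notin R'$, and passing to $\lambda^{+0}$ has the effect
$$(R,R')\longmapsto\bigl(\{0\}\cup(R+1),\ R'-1\bigr).$$
It changes neither the other pairs nor the multiples of $p$. The first set is still the larger, so we may shift each pair in this way as often as we like. Since $0\notin R'$ at every stage, $R'=\varnothing$.

Suppose $j\notin R$ and $j+1\in R$ for some $j\ge0$. As $l\ge2$, there is a second pair $(\tilde R,\varnothing)$. After shifting both pairs suitably, and increasing $j$ accordingly, we have $\max\tilde R=j$. Then $R$ and $\tilde R$ are incomparable, a contradiction.

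So each $R$ is an initial segment of $\mathbb Z_{\ge0}$. Further shifts and a permutation now give the required partition. ∎

The next lemma is a case of the Gelfand–Graev induction formula of [FKM], and we include a proof. We use Schur's functions $P_\sigma$, $Q_\sigma$ and $q_c$ as in [Ma, III.8].

**Lemma 5.11.** *If $\sigma$ is a strict partition of $d$ and $\rho$ satisfies* (R), *then $\gamma(\mathbf S(\rho\sqcup p\sigma))$ is a non-zero multiple of $Q_\sigma(x_1,\dots,x_d)$.*

**Proof.** By the branching rule [FM1, Theorem 2.1], $\dim\mathbf S(\lambda)[\mathbf j]$ is a constant depending only on $\lambda$, times the number of chains of strict partitions from $\varnothing$ to $\lambda$ that add nodes with residue sequence $\mathbf j$. For our words every chain passes through $\rho$. All partitions between $\rho$ and $\rho\sqcup p\sigma$ have the same parts exceeding $dp$.

Start from $\rho\sqcup p\tau$ with $\tau\subseteq\sigma$, and remove nodes according to the reverse of $\mathbf g(c)$, staying above $\rho$. The steps of residue $0$ are $jp\to jp-1$ for $j$ in some set $A$, and $jp+1\to jp$ for $j$ in some set $B$, with $|A|+|B|=2c$. For $i=1,\dots,l-1$ in turn, the available steps of residue $i$ are exactly
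$$jp-i\to jp-i-1\quad(j\in A),\qquad jp+i+1\to jp+i\quad(j\in B).$$
All of them must be taken, in any order. The available steps of residue $l$ then correspond to the $j\in A$ with $j-1\in B$. We need $c$ of these, so $|A|=c$ and $B=A-1$.

The result is $\rho\sqcup p\kappa$, where $\kappa$ is strict and $\tau/\kappa$ is the horizontal strip occupying the columns in $A$. Every such $\kappa$ arises. The only constraint on the order of the steps of residue $0$ is that two steps in one cell have a forced order. So the number of chains from $\rho\sqcup p\kappa$ to $\rho\sqcup p\tau$ with word $\mathbf g(c)$ is
$$c!\,((2c)!)^l\,2^{a-c},\qquad\text{where } a=|\{j\in A:j+1\notin A\}|.$$

By [Ma, III (8.15)], $2^a$ is the coefficient of $P_\tau$ in $P_\kappa q_c$. So the coefficient of $x_1^{c_1}\cdots x_d^{c_d}$ in $\gamma(\mathbf S(\rho\sqcup p\sigma))$ is a fixed non-zero multiple of the coefficient of $P_\sigma$ in $q_{c_1}\cdots q_{c_d}$. By the Cauchy identity, the latter is the coefficient of that monomial in $Q_\sigma$. ∎

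**Theorem 5.12.** *If $\lambda$ is homogeneous, $mp\in\lambda$ and $D(mp)\ge1$, then $m\le l$.*

**Proof.** Take $\rho$ and $\sigma$ from Proposition 5.10. By Theorem 4.4 and Lemma 5.11, $P_\sigma$ is proportional to an irreducible character of $S(d,d)$. Comparing leading terms gives $P_\sigma=\operatorname{ch}L(\sigma)$.

Now $P_\sigma-s_\sigma$ is a non-negative combination of Schur functions [St], while $s_\sigma-\operatorname{ch}L(\sigma)$ has non-negative coefficients. Hence $P_\sigma=s_\sigma=\operatorname{ch}L(\sigma)$. Since $P_\sigma$ is a polynomial in the odd power sums, $\sigma=\sigma'$. As $\sigma$ is also strict, $\sigma=(j,j-1,\dots,1)$ for some $j\ge m$.

The Weyl module labelled by $\sigma$ is irreducible. By the James–Mathas criterion (see [F1, Section 2]), the $p$-adic valuation of the hook lengths is therefore constant along each row. The first row has hook lengths $1,3,\dots,2j-1$. So $2j-1<p$, and $m\le j\le l$. ∎

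## 6. Proofs of the main results for double covers

**Proposition 6.1.** *Let $M$ be a spin module labelled by $\lambda$, with $L=\lambda_2$ large. Then $|\mathcal R(M)|\gg L/\log L$ and $|\mathcal I(M)|\gg\sqrt L/\log L$.*

**Proof.** Suppose $\lambda_1\ge L^5$. Apply Lemma 2.2 to the $L$ factors $\lambda_1\pm y$ of $N(M)$. With Theorem 5.9 this gives
$$|\mathcal I(M)|\ge L-\frac{2L\log(2L)}{\log(L^5-L)}-\pi(2L+2)\gg L.$$
So assume $\lambda_1<L^5$. Then only $O(\log L)$ primes divide $\lambda_1-\lambda_2$.

*The bound for $\mathcal R(M)$.* Put $K=K(1/4)$ and $P=L/(4K+24)$. Let $\Gamma$ be the set of primes in $(P,2P]$ that neither lie in $\mathcal R(M)$ nor divide $\lambda_1-\lambda_2$. It suffices to show that $|\Gamma|<P/(2\log P)$, so suppose otherwise.

For $p\in\Gamma$, at most one part is divisible by $p$, by Theorem 4.2(2). So by Theorem 5.7, the implication
$$x\in\lambda\ \Longrightarrow\ x-p\in\lambda\tag{$**$}$$
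holds for all $x\in[p,L]$ outside an interval of length less than $2P$. That interval misses at least one of $[L/4,L/2]$ and $[3L/4,L]$. Hence for one of these two intervals, say $J$, there is $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\ge P/(4\log P)$ such that $(**)$ holds for all $x\in J$ and $p\in\Gamma'$.

By the first assertion of Theorem 5.7, any $p$ consecutive integers in $[1,L]$ include a part. So $J$ contains a part $x$ within $2P$ of its upper end. If $y\in J$ is an integer with $y\le x-KP$, then $x-y$ is a sum of elements of $\Gamma'$ by Lemma 2.1. Repeated use of $(**)$ gives $y\in\lambda$.

Since $J$ has length $(K+6)P$, it follows that $\lambda$ contains every integer in an interval of length $4P$. So it contains two multiples of each $p\in\Gamma'$, a contradiction.

*The bound for $\mathcal I(M)$.* It suffices to show that at most one prime in $[5,\sqrt{L/2}]$ neither lies in $\mathcal I(M)$ nor divides $\lambda_1-\lambda_2$. Suppose $p<q$ are two such primes. By Theorems 5.7 and 5.12, no part in $[q^2,L]$ is divisible by $p$ or by $q$. Theorem 5.7 then gives $x-q\in\lambda$ for every part $x\in[q^2,L]$.

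As $L\ge2q^2$, the numbers $L,L-q,\dots,L-(p-1)q$ are all parts lying in $[q^2,L]$. One of them is divisible by $p$, a contradiction. ∎

This proves Theorem 1.6.

**Proof of Theorem 1.5.** Write $d=d(M)$. By Corollary 3.2 and Theorem 5.9, $|\mathcal R(M)|$ and $\omega(N(M))$ differ by at most $\pi(2d+2)$. We have $\pi(2d+2)\ll\omega(N(M))$, because $N(M)>1$ and $d!\mid N(M)$. We also have $\pi(2d+2)\ll1+|\mathcal R(M)|$, by Propositions 3.3 and 6.1. Both inequalities follow.

The spin modules labelled by $(d+1,d)$, and the non-spin modules labelled by $(d+1,d+1)$, have depth $d$. For these $n\le2d+2$, so they are reducible modulo at most $\pi(2d+2)$ primes. Thus the order $d/\log d$ is attained. ∎

**Proof of Theorem 1.2.** If $\mathcal I(M)\subseteq S$, then Theorem 1.6 bounds $\lambda_2$, so we may fix $\lambda_2,\lambda_3,\dots$. By Theorem 5.9, every prime factor of $\lambda_1\lambda_2(\lambda_1+\lambda_2)$ lies in $S$ or is at most $2\lambda_2+2$. Theorem 2.3 leaves finitely many values of $\lambda_1$. ∎

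**Proof of Theorem 1.7.** By [FM1, Theorem 1.1], a partition $\lambda\ne(n)$ which is homogeneous modulo $3$ satisfies one of the following:

- **(a)** all parts lie in one non-zero class modulo $3$;
- **(b)** $\lambda=(3k+a,3k+a-3,\dots,a)\sqcup(3)$ with $a\in\{1,2\}$ and $k\ge0$;
- **(c)** $\lambda$ is $(2,1)$, $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$, $(5,3,2,1)$, $(5,4,3,1)$, $(5,4,3,2)$, $(5,4,3,2,1)$, $(7,4,3,2,1)$ or $(8,5,3,2,1)$.

The same theorem says that the partitions in (b) and (c) are homogeneous modulo $3$.

Suppose $\lambda$ satisfies (a) and is homogeneous modulo all odd primes. Both $\lambda_1$ and $\lambda_2$ are addable and removable. If an odd prime $p$ divides $\lambda_1+\lambda_2$, then $p\ge5$, and Lemma 4.3 applied in both directions gives $\lambda_1-\lambda_2=p$. This is impossible, since $3\mid\lambda_1-\lambda_2$. So $\lambda_1+\lambda_2$ is a power of $2$.

It follows that $\lambda_1$ is not a power of $2$. So it has a prime factor $p\ge5$, and $p\nmid\lambda_2$. If $p>\lambda_2$, then Lemma 5.8 gives a contradiction, since at most $\lceil p/3\rceil\le l$ parts lie in $[1,p]$. If $p<\lambda_2$, then $\lambda_2$ is exposed and $D(\lambda_2)\le\lfloor p/3\rfloor<l$. This contradicts Theorem 5.7 and Proposition 5.3.

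In (b) and (c), consecutive parts $7,4$ form a forbidden pair for $p=11$, and consecutive parts $8,5$ do so for $p=13$. For $\lambda=(5,3,2)$ the pair $(0,5)$ is forbidden for $p=5$. What remains is exactly the list in the theorem.

Conversely, let $p\ge5$. Then
$$(3,1)=(3,2)^{-1},\qquad(4,3,1)=(4,3,2)^{-1},\qquad(5,4,3,1)=(5,4,3,2)^{-1}.$$
The lowering moves of residues $2$ and $\operatorname{res}(4)$ take $(5,4,3,1)$ to $(5,3,2,1)$. So these four partitions are homogeneous by Theorem 1.1. ∎

## 7. Global irreducibility outside a finite set

Let $V$ be an irreducible $\mathbb QG$-module, $R$ a maximal order in $\operatorname{End}_{\mathbb QG}(V)$, and $\Lambda$ an $RG$-lattice in $V$. We say that $V$ is *globally irreducible outside $S$* if $\Lambda/I\Lambda$ is an irreducible $(R/I)G$-module for every maximal two-sided ideal $I$ whose residue characteristic is not in $S$. Gross's notion is the case $S=\varnothing$, with the extra requirement that $V\otimes\mathbb R$ be irreducible.

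**Proof of Corollary 1.4.** We follow [Ti, Propositions 2.7 and 2.8] and [FM2], one prime at a time. Take $p\notin S$ and a prime $\mathfrak p$ above $p$ in the centre of $R$. Let $I$ be the maximal two-sided ideal above $\mathfrak p$, so that $\mathfrak pR$ is a power of $I$.

The module $\Lambda/I\Lambda$ is the sum of the $R$-translates of any irreducible $\mathbb F_pG$-submodule. Each $I^j\Lambda/I^{j+1}\Lambda$ is a sum of $\mathbb F_pG$-homomorphic images of $\Lambda/I\Lambda$. So all $\mathbb F_pG$-composition factors of $\Lambda/\mathfrak p\Lambda$ are isomorphic. Hence, for each irreducible constituent of $V\otimes\mathbb C$, the composition factors of its reduction over $\overline{\mathbb F}_p$ are Galois conjugate.

Let $M$ be an irreducible $\mathbb CA$-constituent of $V\otimes\mathbb C$. By Clifford's theorem, the composition factors of its reduction are conjugate under the combined action of $G$ and the Galois group. We may assume $n\ge7$. Then both actions preserve the labelling partitions [FM2, Lemmas 3.6 and 5.5, and the proofs of Theorems 1.2 and 1.3]. So $\mathcal I(M)\subseteq S$, and the result follows from Theorems 1.2 and 1.3 above. ∎
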